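\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,enumitem}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\no}[1]{\| #1 \|}
\newcommand{\sinc}{\operatorname{sinc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{On the splitting of coherent precipitates in anisotropic elastic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Whether elastic misfit can make a precipitate split at equilibrium has so far been examined by comparing selected shapes and by simulation. We study the question for global minimisers of interfacial area plus linear elastic energy, among all subsets of $\R^3$ of prescribed volume. Minimisers exist for all materials. We show that for every non-zero misfit strain, every volume and every integer $N$ there is an open set of elasticity tensors for which each minimiser has at least $N$ connected components. This set contains transversely isotropic tensors, and the misfit may be purely dilatational. The proof relates the elastic energy to the radiation of a two-dimensional wave equation. We show that a long chain of particles radiates less than any configuration confined to a few planes, and that minimisers contain no filaments joining the particles.
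\end{abstract}

\section{Introduction}
The shape of a precipitate in a crystalline solid results from a competition between interfacial and elastic energy. Interfacial energy alone favours a single round particle. Nevertheless, coherent particles in nickel-based alloys are observed to break up into doublets and octets \cite{MIK,DMW}. Khachaturyan, Semenovskaya and Morris \cite{KSM} proposed that this happens because the split configuration has a lower total energy. It is the aim of this paper to decide whether, in the classical model of a coherent inclusion, the configuration of \emph{least} energy can consist of several particles.

We consider an infinite, elastically homogeneous crystal in which the precipitate occupies a set $F\subset\R^3$. The energy is
\begin{subequations}\label{model}
\begin{align}
E(F)&=\gamma P(F)+Q(F),\\
Q(F)&=\inf_{u}\int_{\R^3}W\big(\E(u)-\chi_F\,\E^*\big)\,dx,\qquad W(\E)=\tfrac12\,\E:\C\E .
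\end{align}
\end{subequations}
Here $P(F)$ is the perimeter of $F$, $\chi_F$ is its characteristic function and $\gamma>0$ is the surface tension. The displacement $u$ ranges over all fields with $\nabla u\in L^2$, and $\E(u)=\frac12(\nabla u+(\nabla u)^t)$ is the linearised strain. The constant symmetric matrix $\E^*$ is the misfit strain. The elasticity tensor $\C$ is constant, has the usual symmetries and is positive definite on symmetric matrices. This is the sharp interface counterpart of the Cahn--Larch\'e energy with Vegard's law and homogeneous elasticity, see \cite{LC,Garcke}.

If the medium is isotropic and $\E^*$ is a multiple of the identity, then $Q(F)$ depends only on $|F|$ and minimisers are balls. In general the energy is strictly subadditive in the volume, so nothing is gained by sending a part of the precipitate to infinity. A split minimiser has to be a bound state of several particles at finite distances. Its existence cannot be shown by a comparison of energies alone, since separate particles can be joined by thin tubes at an arbitrarily small cost.

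We prove that minimisers can have as many components as one wishes. The mechanism is as follows. We choose a material that is stiff along the $x_3$-axis and has a soft mode on a cone of wave vectors. After a vertical compression by a small factor $\eta$, each particle becomes a planar layer. The elastic energy then measures the amplitude of the waves emitted by these layers, with $x_3$ in the role of time. Along a long chain of equally spaced layers these waves almost cancel, whereas a bounded number of layers cannot achieve this. The particles of a minimiser are therefore spread over a height of order $1/\eta$. A filament crossing such a height would carry energy of order one, and a coarse-graining argument shows that this energy can be saved.

For the modelling background and the debate on splitting we refer to the book of Khachaturyan \cite{Kha} and the review \cite{FPL}. Energies of cuboids, doublets and octets are compared in \cite{DMW,KSM}. Equilibrium shapes of a single particle in the plane are computed in \cite{TSV}, and splitting as a dynamical instability is simulated in \cite{LLN}. Rigorous results without an ansatz concern mainly the scaling of the minimal energy, see Kn\"upfer and Kohn \cite{KK} and Kn\"upfer, Kohn and Otto \cite{KKO}. The closest result on the topology of minimisers that we know of is due to Kn\"upfer and Nolte \cite{KN}. They treat the magnetic analogue of \eqref{model}, which has the same scaling, and show that minimisers exist and are \emph{connected}. Reduced energies for the cross sections of such magnetic domains are derived in \cite{KS}. In the liquid drop model, large volumes do fragment, but the pieces escape to infinity and no minimiser exists \cite{KM,LO}. To our knowledge, no disconnected minimiser of \eqref{model} was known for any material.

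Section 2 contains the main results, and existence is proved in Section 3. In Section 4 we pass to compressed variables and collect some estimates. Section 5 compares chains with configurations having few layers. In Section 6 we exclude filaments and complete the proofs.

\section{Main results}
We write $x=(x',x_3)$ and $\xi=(k,\xi_3)$ with $x',k\in\R^2$. The $L^p$-norm is denoted by $\no{\cdot}_p$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. For a Borel set $A\subset\R$ we denote by $P(F;A)$ the perimeter of $F$ in $\R^2\times A$. For a matrix $\E$, the upper left $2\times2$ block is $\E'$. Plancherel's theorem and pointwise minimisation in $\xi$ give the classical formula \cite{Kha}
\begin{equation}\label{Fourier}
Q(F)=\frac1{(2\pi)^3}\int_{\R^3}B(\xi)\,|\hat\chi_F(\xi)|^2\,d\xi,\qquad B(\xi)=\min_{a\in\R^3}W(\E^*-a\odot\xi),
\end{equation}
where $a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$. The function $B$ is even, homogeneous of degree zero and smooth away from the origin, and $0\le B\le W(\E^*)$.

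\begin{defn}[Ground state]
A ground state of volume $V>0$ is a set of finite perimeter $\Omega$ with $|\Omega|=V$ and
\[
E(\Omega)=e(V):=\inf\{E(F)\,:\,|F|=V\}.
\]
Its connected components are those of the support of $\chi_\Omega$.
\end{defn}

The first statement is of a standard type, compare \cite{KN}. We include it so that the subsequent results are not vacuous.

\begin{thm}[Existence]\label{thm:ex}
For all $\C$, $\E^*$ and $\gamma,V>0$ there exists a ground state.
\end{thm}

Our main result reads as follows.

\begin{thm}[Splitting]\label{thm:split}
For every integer $N\ge2$ there is a constant $\theta_N>0$ with the following property. Let $\gamma,V,R>0$ and $\E^*\neq0$ be given, and choose orthonormal coordinates with $\E^*_{33}\ne0$. Then there is a non-empty open set of elasticity tensors, containing transversely isotropic ones, for which every ground state $\Omega$ of volume $V$ admits heights
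\[
-\infty=z_0<z_1<\dots<z_{N-1}<z_N=+\infty
\]
and a number $r>0$ such that
\begin{alignat*}{2}
|\Omega\cap\{|x_3-z_j|<r\}|&=0&\qquad&\text{for }1\le j\le N-1,\\
|\Omega\cap\{z_{j-1}+R<x_3<z_j-R\}|&\ge\theta_NV&&\text{for }1\le j\le N.
\end{alignat*}
In particular, every ground state has at least $N$ connected components.
\end{thm}

The materials are explicit. For $\eps,\eta\in(0,1)$ we introduce the positive definite, transversely isotropic energy density
\begin{equation}\label{Weta}
W_\eta(\E)=\frac1{\eta\eps^2}\Big((\E_{33}+\eta^2\operatorname{tr}\E')^2+4\eta^2(\E_{13}^2+\E_{23}^2)+\eps^2\eta^4|\E'|^2\Big).
\end{equation}
Let $Z(\Omega)\subset\R$ be the closed set of \emph{occupied heights}. It consists of all $z$ such that $|\Omega\cap\{|x_3-z|<r\}|>0$ for every $r>0$. Theorem \ref{thm:split} will be deduced from the next result.

\begin{thm}[Structure of ground states]\label{thm:struct}
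For every $N\ge2$ there are an integer $n\ge2$ and constants $h_0,\theta>0$, depending only on $N$, for which the following holds. Suppose that
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $\gamma=1$, $V=n$, $\eps=n^{-2}$, and $\E^*$ is a fixed symmetric matrix with $\E^*_{33}=1$.
\item\label{A2} For each $\eta\in(0,1)$, the set $\Omega_\eta$ is a ground state for an energy density $W$ satisfying
\[
(1-\eta)W_\eta(\E)<W(\E)<(1+\eta)W_\eta(\E)\quad\text{for all symmetric }\E\ne0 .
\]
\end{enumerate}
Then we have:
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $\eta\,|Z(\Omega_\eta)|\to0$ as $\eta\to0$.
\item For all sufficiently small $\eta$ and all $z_1,\dots,z_N\in\R$,
\[
\big|\{x\in\Omega_\eta\,:\,\min_j|x_3-z_j|>h_0/\eta\}\big|\ge\theta .
\]
\end{enumerate}
\end{thm}

\begin{remark}
The choice $\E^*=\mathrm{Id}$ is admissible, and no symmetry or regularity of the competitors is assumed. On the other hand, the materials are strongly anisotropic and depend on $N$, $V$ and $R$. We make no claim about the cubic alloys studied in \cite{MIK,DMW}.
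\end{remark}

\section{Existence}
For $t\ge1$ we have $E(tF)=t^3E(F)-\gamma(t^3-t^2)P(F)\ge t^2E(F)$. Together with the isoperimetric inequality this shows that $e$ is continuous on $[0,\infty)$ with $e(0)=0$, and that $e(V)/V$ is strictly decreasing. In particular,
\begin{equation}\label{scale}
E(F)\ge\frac{|F|}{V}\,e(V)\qquad\text{whenever }|F|\le V,
\end{equation}
and $e(V)<e(V')+e(V-V')$ for $0<V'<V$.

We now apply the concentration-compactness principle \cite{Lions}. Let $F_j$ be a minimising sequence. Summing the Sobolev inequality for $\chi_{F_j}$ over a tiling by unit cubes $q$, we find
\[
V\le C\big(P(F_j)+V\big)\max_q|F_j\cap q|^{1/3}.
\]
Hence, after translations and along a subsequence, $\chi_{F_j}\to\chi_F$ in $L^1_{\rm loc}$ with $0<|F|\le V$. Choose $r_j\to\infty$ so slowly that $|(F_j\triangle F)\cap\{|x|<r_j+1\}|\to0$. We cut $F_j$ along a suitable sphere with radius in $(r_j,r_j+1)$ into an inner part $F_j'$ and an outer part $F_j''$, so that
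\[
P(F_j')+P(F_j'')\le P(F_j)+o(1).
\]
In $L^2$ we have $\chi_{F_j'}\to\chi_F$ strongly and $\chi_{F_j''}\to0$ weakly. Since $B$ is bounded, $Q(F_j)=Q(F)+Q(F_j'')+o(1)$. By lower semicontinuity of the perimeter,
\[
e(V)\ge E(F)+e(V-|F|)\ge e(|F|)+e(V-|F|).
\]
Strict subadditivity forces $|F|=V$, and $F$ is a ground state. This proves Theorem \ref{thm:ex}.

\section{Compressed variables}
From now on we assume \eqref{A1} and \eqref{A2}, with an integer $n\ge2$ that will be fixed in Section \ref{sec:ii}. Unless stated otherwise, the constants $C$ may depend on $n$ but not on $\eta$ or on the parameters $\delta,h$ below. The symbol $o(1)$ refers to $\eta\to0$ with all other parameters fixed.

\subsection{The Fourier multiplier}
Let $B_\eta$ be the multiplier in \eqref{Fourier} belonging to $W_\eta$ and the misfit $e_3\otimes e_3$. By rotational symmetry it suffices to take $\xi=(|k|,0,\eta\tau)$. The component $a_2$ decouples and vanishes at the minimum. For $a=(\alpha/\eta^2,0,\beta/\eta)$ the bracket in \eqref{Weta} equals
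\[
(\alpha|k|+\beta\tau-1)^2+(\alpha\tau+\beta|k|)^2+(\eps\alpha|k|)^2 .
\]
Its minimum is the squared distance from $(1,0,0)$ to the plane with normal vector $(\eps|k|^2,-\eps|k|\tau,\tau^2-|k|^2)$. Therefore
\begin{equation}\label{w}
B_\eta(\xi)=\frac1\eta\,w\Big(\frac{\xi_3}{\eta|k|}\Big),\qquad w(t):=\frac1{(t^2-1)^2+\eps^2(1+t^2)}\le\eps^{-2}.
\end{equation}
The quantity $\sqrt{B(\xi)}$ is the distance from $\E^*$ to a subspace, measured in the norm $\sqrt W$. Since $W_\eta(\E^*-e_3\otimes e_3)=O(\eta)$, assumption \eqref{A2} gives, for small $\eta$,
\begin{equation}\label{pert}
\sup_\xi\big|\sqrt B-\sqrt{B_\eta}\big|=o(1),\qquad B\le H:=\frac2{\eta\eps^2}.
\end{equation}
For a finite signed measure $\rho$ on $\R^3$ we set
\begin{equation}\label{norm}
\begin{aligned}
\no\rho_*^2&:=\frac1{(2\pi)^3}\int_{\R^3} w\Big(\frac\tau{|k|}\Big)|\hat\rho(k,\tau)|^2\,dk\,d\tau\\
&=\frac1{(2\pi)^3}\int_\R w(t)\int_{\R^2}|k|\,|\hat\rho(k,t|k|)|^2\,dk\,dt .
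\end{aligned}
\end{equation}
Let $\rho_F$ be the image of $\chi_F\,dx$ under $x\mapsto(x',\eta x_3)$. Then $\hat\rho_F(k,\tau)=\hat\chi_F(k,\eta\tau)$, and \eqref{w}, \eqref{pert} yield
\begin{equation}\label{QF}
Q(F)^{1/2}=\no{\rho_F}_*+o(1)\qquad\text{uniformly for }|F|\le n.
\end{equation}
For $L\in L^1(\R^2)$ and $\zeta\in\R$, the \emph{layer} $[L]_\zeta$ is the measure with density $L$ on the plane at height $\zeta$. Its Fourier transform is $\hat L(k)e^{-i\tau\zeta}$.

\subsection{Sections and mollification}
We mollify only in the horizontal variables, using the kernel
\[
\ph_\delta(x')=\frac{e^{-|x'|/\delta}}{2\pi\delta^2},\qquad \hat\ph_\delta(k)=(1+\delta^2|k|^2)^{-3/2}.
\]
It satisfies $\int|x'|\ph_\delta\,dx'=2\delta$, and for non-negative $L$ we have
\begin{equation}\label{kernel}
|\nabla(\ph_\delta*L)|\le\delta^{-1}\ph_\delta*L,\qquad \ph_d\ge(\delta/d)^2\ph_\delta\quad\text{for }d\ge\delta .
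\end{equation}
Let $F$ have finite volume and perimeter. We denote by $L_F(x')$ the length of its vertical section, by $S_F=\{L_F>0\}$ its shadow and by $m_F(z)$ the area of its horizontal section. We use the following standard facts on slicing, see \cite[Chapters 14, 18, 19]{Maggi} and \cite{CCF}.
\begin{enumerate}[label=$(\mathrm{S\arabic*})$,ref=$\mathrm{S\arabic*}$]
\item\label{S1} The $\R^3$-valued measure $(DL_F,2\chi_{S_F}\,dx')$ has total variation at most $P(F)$. Consequently
\[
|S_F|\le\tfrac12P(F),\qquad\no{L_F}_2\le P(F),\qquad\no{\ph_\delta*L_F-L_F}_1\le2\delta P(F).
\]
\item\label{S2} For every open interval $A$, both $|Dm_F|(A)$ and $\int_A2\sqrt{\pi m_F}\,dz$ are bounded by $P(F;A)$.
\item\label{S3} For a.e.\ $z$, cutting $F$ at height $z$ creates new boundary of area $m_F(z)$ on each of the two parts.
\end{enumerate}

\begin{lem}\label{lem:cont}
Let $\delta,h>0$. All sums below are finite.
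\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item For every finite signed measure $\sigma$ we have $\no{\ph_\delta*\sigma}_*\le C\delta^{-3/2}|\sigma|(\R^3)$.
\item Let $\rho'$ be the image of $\rho_F$ under a Borel map that moves each point vertically by at most $h$. Then $\no{\ph_\delta*(\rho_F-\rho')}_*\le Ch\delta^{-3/2}\no{L_F}_2$.
\item For $q_i\in H^1(\R^2)\cap L^1(\R^2)$, $i\in\mathbb Z$, we have
\[
\Big\|\sum_i[q_i]_{ih}\Big\|_*^2\le C\sum_i\big(h^{-1}\no{q_i}_2^2+\no{q_i}_2\no{\nabla q_i}_2\big).
\]
\item Let $L_i\ge0$ be Lipschitz with compact support, and put $\Gamma=\sum_i(L_i+|\nabla L_i|)$. Suppose that the sets $\{|x_3-\zeta_i/\eta|<L_i(x')/2\}$ are disjoint, with union $G$. Then
\[
\Big\|\rho_G-\sum_i[L_i]_{\zeta_i}\Big\|_*^2\le C\big(\eta\no\Gamma_\infty\big)^{1/2}\no\Gamma_2^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (a) follows from \eqref{norm} and $\int|k|\hat\ph_\delta^2\,dk=C\delta^{-3}$. Next, $w(t)\le C(1+t^2)^{-2}$ implies
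\begin{equation}\label{wbound}
w\Big(\frac\tau{|k|}\Big)\le C\Big(\frac{1+\delta^2|k|^2}{1+\delta^2\tau^2}\Big)^j\qquad\text{for }j=1,2.
\end{equation}
In (b), the Fourier transform of $\rho_F-\rho'$ in the vertical variable is bounded by $h|\tau|L_F(x')$. By \eqref{wbound} with $j=2$ and Plancherel's theorem in $x'$, the square of the norm is at most
\[
Ch^2\no{L_F}_2^2\int_\R\tau^2(1+\delta^2\tau^2)^{-2}\,d\tau=Ch^2\delta^{-3}\no{L_F}_2^2 .
\]

In (c), the Fourier transform of the measure is $2\pi/h$-periodic in $\tau$. The integral of its squared modulus over one period is $\frac{2\pi}h\sum_i|\hat q_i(k)|^2$. The claim follows because
\[
\sum_{l\in\mathbb Z}w\Big(\frac{\tau+2\pi l/h}{|k|}\Big)\le C(1+h|k|).
\]

In (d), the vertical Fourier transform of the difference is
\[
\Delta_\tau(x')=\sum_ie^{-\mathrm{i}\tau\zeta_i}s_\tau(L_i(x')),\qquad s_\tau(L)=\frac{2\sin(\eta\tau L/2)}{\eta\tau}-L .
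\]
We have $s_\tau(0)=0$ and $|s_\tau'(L)|=1-\cos(\eta\tau L/2)\le2(\eta|\tau|L)^{1/4}$. Hence
\[
|\Delta_\tau|+|\nabla\Delta_\tau|\le2(\eta|\tau|\no\Gamma_\infty)^{1/4}\,\Gamma .
\]
By \eqref{wbound} with $j=\delta=1$, the square of the norm is at most $C\int(1+\tau^2)^{-1}\no{\Delta_\tau}_{H^1}^2\,d\tau$, which gives (d).
\end{proof}

\section{Energy estimates}
In Sections \ref{sec:chain} and \ref{sec:few} all constants are independent of $n$.

\subsection{A chain of particles}\label{sec:chain}
\begin{prop}\label{prop:chain}
There is an absolute constant $C_0\ge1$ such that, for each $n\ge2$, we have $E(\Omega_\eta)\le C_0n$ for all sufficiently small $\eta$.
\end{prop}

\begin{proof}
Let $\sigma$ be the projection onto $\R^2$ of the uniform probability measure on the sphere of radius $1/2$ in $\R^3$. Then $\hat\sigma(k)=2\sin(|k|/2)/|k|$. Fix a radial function $0\le\psi\in C_c^\infty(\R^2)$ with integral one, and set
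\[
L=\sigma*\psi,\qquad c_j=\max(0,1-|j|/n),\qquad\rho=\sum_{|j|<n}[c_jL]_j .
\]
The set $G=\bigcup_{|j|<n}\{|x_3-j/\eta|<c_jL(x')/2\}$ is a disjoint union for small $\eta$. It has volume $\sum_jc_j=n$ and perimeter at most $Cn$. By \eqref{QF} and Lemma \ref{lem:cont}(d), it suffices to prove $\no\rho_*^2\le Cn$.

Let $\Phi(\tau)=\sum_jc_je^{-ij\tau}$ be the Fej\'er kernel and put $\Psi(\tau)=2|\sin(\tau/2)|\Phi(\tau)$. By Parseval's identity,
\[
\int_0^{2\pi}\Phi^2\,d\tau\le2\pi n,\qquad\int_0^{2\pi}\Psi^2\,d\tau=2\pi\sum_j(c_j-c_{j-1})^2=\frac{4\pi}n .
\]
Writing $s=|k|$, we obtain from \eqref{norm} that
\[
\no\rho_*^2=C\int_0^\infty w(t)\int_0^\infty|\hat\psi(s)|^2\,4\sin^2(s/2)\,\Phi(ts)^2\,ds\,dt .
\]
For $t\le1/2$ we have $w(t)\le2$ and $4\sin^2(s/2)\le s^2$, and moreover $\int_0^{1/2}\Phi(ts)^2\,dt\le Cn(1+s)/s$. So this range contributes at most $Cn$.

For $t\ge1/2$ we use $2|\sin(s/2)|\le2|\sin(ts/2)|+|t-1|s$. As $\hat\psi$ decays rapidly and $\Phi,\Psi$ are $2\pi$-periodic, the inner integral is bounded by
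\[
C\int_0^\infty\frac{\Psi(ts)^2+(t-1)^2\Phi(ts)^2}{(1+s)^2}\,ds\le C\Big(\frac1n+(t-1)^2n\Big).
\]
Finally, $\int_0^\infty w\,dt\le\pi/\eps=\pi n^2$ and $\int_0^\infty(t-1)^2w\,dt\le1$.
\end{proof}

\subsection{Configurations with few layers}\label{sec:few}
\begin{prop}\label{prop:few}
For all $K\ge1$ and $N\ge2$ there is an integer $n_0\ge2$ with the following property. Let $n\ge n_0$ and $\zeta_1,\dots,\zeta_N\in\R$. Let $f_1,\dots,f_N\in L^1(\R^2)\cap L^2(\R^2)$ be non-negative with
\[
\Big\|\sum_jf_j\Big\|_1\le n,\qquad\Big\|\ph_1*\sum_jf_j\Big\|_2^2\ge\frac nK .
\]
Then $\rho=\sum_j[f_j]_{\zeta_j}$ satisfies $\no\rho_*^2>Kn$.
\end{prop}

\begin{proof}
In this proof the positive constants $c,C$ depend only on $K$ and $N$. Suppose that $\no\rho_*^2\le Kn$. We may assume that $\zeta_1=0$ and $\no{\ph_1*f_1}_2\ge c\sqrt n$. We shall use the elementary bound
\begin{equation}\label{wlow}
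w(t)\ge\frac1{14s^2}\qquad\text{if }|t-1|\le s\text{ and }\eps\le s\le1 .
\end{equation}

\paragraph{Low frequencies.}
By \eqref{norm} and \eqref{wlow} with $s=\eps$, there is a $t\in[1,1+\eps]$ with
\[
\int_{\R^2}|k|\,|\hat\rho(k,t|k|)|^2\,dk\le C\eps n=\frac Cn .
\]
For a unit vector $\omega\in\R^2$, let $A_\omega$ and $A_{j,\omega}$ be the densities of the images of $\rho$ and $[f_j]_{\zeta_j}$ under the map $(x',\zeta)\mapsto\omega\cdot x'+t\zeta$. Then $0\le A_{j,\omega}\le A_\omega$, $\no{A_\omega}_1\le n$ and $\hat A_\omega(s)=\hat\rho(s\omega,ts)$. In polar coordinates the preceding estimate reads $\int_{S^1}\no{A_\omega'}_2^2\,d\omega\le C/n$. Nash's inequality \cite{Nash} on the line, $\no A_2^2\le C\no A_1^{4/3}\no{A'}_2^{2/3}$, and H\"older's inequality now give
\begin{equation}\label{coul}
\int_{\R^2}\frac{|\hat f_j(k)|^2}{|k|}\,dk=\pi\int_{S^1}\no{A_{j,\omega}}_2^2\,d\omega\le\pi\int_{S^1}\no{A_\omega}_2^2\,d\omega\le Cn .
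\end{equation}

\paragraph{An isolated group of layers.}
Let $\ell\ge1$ and $d=8N\ell$. We claim that there are $\ell''>\ell$ and $\eps_0>0$, depending only on $\ell,K,N$, such that for $\eps\le\eps_0$ at least one $|\zeta_j|$ lies in $(\ell,\ell'']$. Suppose that this is not the case, with $\ell''$ and $\eps_0$ to be chosen below. Put
\[
J=\{j:|\zeta_j|\le\ell\},\qquad f=\sum_{j\in J}f_j,\qquad X=\no{\ph_d*f}_2 .
\]
By positivity and \eqref{kernel},
\begin{equation}\label{X}
X\ge c\,d^{-2}\sqrt n,\qquad\no{\ph_d*f_j}_2+d\,\no{\nabla\ph_d*f_j}_2\le2X\quad\text{for }j\in J,
\end{equation}
where each of the last two terms is at most $X$. By \eqref{coul} we also have $\no{\ph_d*f_j}_2\le C\sqrt n$ for every $j$.

For $\ell'\ge d$ we average $\hat\rho$ across the cone $\tau=|k|$ and define
\[
a(k):=\frac{\ell'}2\int_{|k|-1/\ell'}^{|k|+1/\ell'}\hat\rho(k,\tau)\,d\tau=\sum_j\hat f_j(k)\,e^{-i|k|\zeta_j}\sinc(\zeta_j/\ell'),
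\]
with $\sinc y=\sin y/y$. For $j\in J$ the factor multiplying $\hat f_j$ differs from $1$ by at most $\ell(|k|+1/\ell')$. For $j\notin J$ its modulus is at most $\ell'/\ell''$. Let $\no\cdot$ be the norm of $L^2(\R^2,dk/(2\pi)^2)$. Then \eqref{X} and \eqref{coul} yield, for every $\kappa>0$,
\[
\no{\hat\ph_d\,(a-\hat f)}\le\frac{2N\ell}dX+C\frac{\ell'}{\ell''}\sqrt n,\qquad\no{\hat f\,\chi_{\{|k|\le\kappa\}}}\le C\sqrt{\kappa n}.
\]
We first choose $\kappa=\kappa(\ell)\in(0,1)$ so that $C\sqrt{\kappa n}\le X/8$, using the lower bound in \eqref{X}. Given $\ell'\ge\max(d,1/\kappa)$, we choose $\ell''>\ell'$ so that $C(\ell'/\ell'')\sqrt n\le X/8$. Since $2N\ell/d=1/4$, we arrive at
\[
\no{a\,\chi_{\{|k|>\kappa\}}}\ge X/2 .
\]
Set $\eps_0=1/(\kappa\ell')$. If $|k|>\kappa$ and $|\tau-|k||\le1/\ell'$, then $w(\tau/|k|)\ge(\kappa\ell')^2/14$ by \eqref{wlow}. The Cauchy--Schwarz inequality in $\tau$ therefore gives
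\[
\no\rho_*^2\ge c\,\kappa^2\ell'\,\no{a\,\chi_{\{|k|>\kappa\}}}^2\ge c\,\kappa^2\ell'd^{-4}n .
\]
As $\kappa$ does not depend on $\ell'$, we can fix $\ell'$ so large that the right-hand side exceeds $Kn$. This contradiction proves the claim.

\paragraph{Conclusion.}
Put $\ell_0=1$ and $\ell_{i+1}=\ell''(\ell_i)$. Choose $n_0$ with $n_0^{-2}\le\eps_0(\ell_i)$ for $0\le i<N$. By the claim, each of the $N$ disjoint intervals $(\ell_i,\ell_{i+1}]$ contains one of the $N-1$ numbers $|\zeta_2|,\dots,|\zeta_N|$. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:struct}(ii)}\label{sec:ii}
We write $\Omega=\Omega_\eta$. For small $\eta$ we have $P(\Omega)\le C_0n$. With $\delta_0=1/(4C_0)$, property \eqref{S1} gives
\[
\int_{S_\Omega}\ph_{\delta_0}*L_\Omega\,dx'\ge\frac n2,\qquad|S_\Omega|\le\frac{C_0n}2 .
\]
The triangle inequality for the exponent and \eqref{kernel} show that $\ph_1*\ph_1\ge\frac14\ph_1\ge\frac14\delta_0^2\ph_{\delta_0}$. Hence, by the Cauchy--Schwarz inequality, there is an absolute constant $K\ge9C_0$ with
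\[
\no{\ph_1*\ph_1*L_\Omega}_2^2\ge n/K .
\]
We now fix $n=n_0(K,N)$ from Proposition \ref{prop:few}.

Given $z_1,\dots,z_N$, move each point vertically to the nearest of the heights $\eta z_j$. This maps $\rho_\Omega$ to a measure $\rho'=\sum_j[L_j]_{\eta z_j}$ with $\sum_jL_j=L_\Omega$. Proposition \ref{prop:few}, applied to $f_j=\ph_1*L_j$, gives $\no{\ph_1*\rho'}_*>3\sqrt{C_0n}$. On the other hand, $\no{\ph_1*\rho_\Omega}_*\le\no{\rho_\Omega}_*\le2\sqrt{C_0n}$ for small $\eta$, by \eqref{QF}.

Let $F=\{x\in\Omega:\min_j|x_3-z_j|>h_0/\eta\}$. We apply Lemma \ref{lem:cont}(a) to the contribution of $F$ and Lemma \ref{lem:cont}(b) to that of $\Omega\setminus F$. Using $\no{L_\Omega}_2\le C_0n$, we find
\[
\sqrt{C_0n}\le\no{\ph_1*(\rho_\Omega-\rho')}_*\le C\big(h_0+|F|\big),
\]
with $C$ depending only on $n$. Assertion (ii) follows with $h_0=\theta=\sqrt{C_0n}/(2C)$.

\section{Absence of filaments}
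We continue to write $\Omega=\Omega_\eta$ and $m=m_\Omega$. With $H$ from \eqref{pert}, we introduce the real-valued function $g$ and the measure $\mu$ on $\R$ given by
\[
\hat g=H^{-1/2}B\,\hat\chi_\Omega,\qquad\mu(A)=P(\Omega;A)+\int_{\Omega\cap\{x_3\in A\}}g^2\,dx .
\]
We first show that $\mu$ concentrates on a short set of heights. We then show that heights near which $\mu$ is small are not occupied.

\subsection{Coarse graining}
\begin{prop}\label{prop:defect}
For small $\eta$ there is a union $I=I_\eta\subset\R$ of $J$ compact intervals such that $|I|+J\le C\eta^{-1/2}$ and $\mu(\R\setminus I)\to0$ as $\eta\to0$.
\end{prop}

\begin{proof}
By \eqref{S2} and the coarea formula, the number of endpoints of $\{m>s\}$ has a bounded integral with respect to $s$. Hence there is an $s\in(\eta^{1/2},\eta^{1/4})$ for which $\{m>s\}$ is, up to a null set, a union of $J$ intervals with $Js\le C/|\log\eta|$. Their total length is at most $n/s$. We enlarge them slightly to disjoint compact intervals $I_1,\dots,I_J$, at whose endpoints \eqref{S3} holds and $m\le s$. Their union $I$ satisfies $|I|+J\le C\eta^{-1/2}$. Moreover,
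\begin{equation}\label{thick}
\begin{aligned}
|\Omega\cap\{x_3\notin I\}|&\le\sqrt s\int_\R\sqrt m\,dz=o(1),\\
\sum_jP(\Omega\cap\{x_3\in I_j\})&\le P(\Omega;I)+2Js=P(\Omega;I)+o(1).
\end{aligned}
\end{equation}
We now construct a competitor from the part of $\Omega$ with heights in $I$. Fix a small $\delta\in(0,1)$ and put
\[
h=\delta^{7/4},\qquad\lambda=\delta^{15/16}.
\]

\paragraph{Merging into layers.}
For $i\in\mathbb Z$ let $F_i$ be the union of those sets $\Omega\cap\{x_3\in I_j\}$ for which $ih\le\eta\min I_j<(i+1)h$. Only finitely many $F_i$ are non-empty. Set $L_i=L_{F_i}$, $S_i=S_{F_i}$ and $f_i=\ph_\delta*L_i$. Since $\eta|I|\to0$, the measure $[L_i]_{ih}$ arises from $\rho_{F_i}$ by vertical displacements of at most $2h$. From Lemma \ref{lem:cont}(a),(b) and \eqref{thick} we obtain
\begin{equation}\label{merge}
\Big\|\ph_\delta*\rho_\Omega-\sum_i[f_i]_{ih}\Big\|_*\le C\delta^{1/4}+o(1).
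\end{equation}

\paragraph{Truncation.}
Let $q_i=\min(f_i,\lambda)$. By \eqref{S1} and \eqref{thick},
\[
\sum_i\no{q_i}_1\le\sum_i\big(\lambda|S_i|+\no{f_i-L_i}_1\big)\le C\lambda,\qquad\text{hence}\qquad\sum_i\no{q_i}_2^2\le C\lambda^2 .
\]
By \eqref{kernel} we have $|\nabla q_i|\le q_i/\delta$. Lemma \ref{lem:cont}(c) then yields
\begin{equation}\label{trunc}
\Big\|\sum_i[q_i]_{ih}\Big\|_*^2\le C(h^{-1}+\delta^{-1})\lambda^2\le C\delta^{1/8}.
\end{equation}

\paragraph{The competitor.}
The functions $f_i-q_i$ are non-negative, Lipschitz and compactly supported. We define
\[
G=\bigcup_i\big\{|x_3-ih/\eta|<\tfrac12(f_i-q_i)(x')\big\}.
\]
Since $\sum_i(f_i+|\nabla f_i|)\le2\delta^{-1}\ph_\delta*L_\Omega$ is bounded in $L^2\cap L^\infty$ uniformly in $\eta$, the union is disjoint for small $\eta$ and Lemma \ref{lem:cont}(d) applies. Together with \eqref{merge} and \eqref{trunc} we find
\begin{equation}\label{Gel}
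n-C\lambda-o(1)\le|G|\le n,\qquad\no{\rho_G}_*\le\no{\ph_\delta*\rho_\Omega}_*+C\delta^{1/16}+o(1).
\end{equation}
To estimate the perimeter, let $b_i=\ph_\delta*\chi_{S_i}\le1$. Convolution does not increase the total variation, so \eqref{S1} gives $\int(4b_i^2+|\nabla f_i|^2)^{1/2}\,dx'\le P(F_i)$. If $f_i(x')>\lambda$ and $y'\notin S_i$, then $|f_i(x')-L_i(y')|>\lambda$. Therefore
\[
\int_{\{f_i>\lambda\}}(1-b_i)\,dx'\le\frac1\lambda\iint\ph_\delta(x'-y')\,|f_i(x')-L_i(y')|\,dx'dy'\le\frac{4\delta}\lambda P(F_i).
\]
Using $(4+p^2)^{1/2}\le(4b_i^2+p^2)^{1/2}+2(1-b_i)$ and \eqref{thick}, we conclude that
\begin{equation}\label{Gper}
P(G)\le\sum_i\int_{\{f_i>\lambda\}}(4+|\nabla f_i|^2)^{1/2}\,dx'\le P(\Omega;I)+C\delta^{1/16}+o(1).
\end{equation}

\paragraph{Comparison of energies.}
By \eqref{scale} we have $E(\Omega)\le(n/|G|)E(G)$. Inserting \eqref{QF}, \eqref{Gel} and \eqref{Gper}, and recalling that $E(\Omega)$ is bounded, we obtain
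\[
P(\Omega;\R\setminus I)+\no{\rho_\Omega}_*^2-\no{\ph_\delta*\rho_\Omega}_*^2\le C\delta^{1/16}+o(1).
\]
Since $(1-\hat\ph_\delta)^2\le1-\hat\ph_\delta^2$, it follows that
\begin{equation}\label{nodefect}
P(\Omega;\R\setminus I)+\no{\rho_\Omega-\ph_\delta*\rho_\Omega}_*^2\le C\delta^{1/16}+o(1).
\end{equation}
Finally we split $g=g_1+g_2+g_3$ according to
\[
\hat g=\sqrt{B/H}\,\Big(\big(\sqrt B-\sqrt{B_\eta}\big)+\sqrt{B_\eta}\,(1-\hat\ph_\delta)+\sqrt{B_\eta}\,\hat\ph_\delta\Big)\hat\chi_\Omega .
\]
By \eqref{pert} we have $\no{g_1}_2=o(1)$ and $\no{g_2}_2\le\no{\rho_\Omega-\ph_\delta*\rho_\Omega}_*$. The Cauchy--Schwarz inequality gives
\[
\no{g_3}_\infty^2\le CH^{-1}Q(\Omega)\int_{\R^3}B_\eta\,\hat\ph_\delta^2\,d\xi\le C\eta\delta^{-3}.
\]
As $|\Omega|=n$, these bounds and \eqref{nodefect} show that $\limsup_{\eta\to0}\mu(\R\setminus I)\le C\delta^{1/16}$. The set $I$ does not depend on $\delta$, so we may let $\delta\to0$.
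\end{proof}

\subsection{Empty slabs}
The next lemma adapts the classical cutting argument for density estimates, compare \cite{KM,Maggi}. Its point is that the constant $\kappa$ does not depend on $\eta$.

\begin{lem}\label{lem:empty}
Let $\kappa=10^{-3}$ and let $\eta$ be small. If $z\in\R$ satisfies
\begin{equation}\label{small}
\mu\big((z-r,z+r)\big)\le\kappa r/H\qquad\text{for all }0<r\le1/H,
\end{equation}
then $z\notin Z(\Omega)$.
\end{lem}

\begin{proof}
Put $r_1=1/H$, $G_r=\Omega\cap\{|x_3-z|<r\}$, $v(r)=|G_r|$ and $y=v^{1/3}$. By \eqref{small} and \eqref{S2}, on $(z-r_1,z+r_1)$ the essential infimum of $\sqrt m$ is at most $\kappa r_1$, and the essential oscillation of $m$ is at most $\kappa r_1^2$. Hence $v(r_1)\le4\kappa r_1^3$, and thus
\begin{equation}\label{y1}
y(r_1)<r_1/6 .
\end{equation}
For a.e.\ $r$, property \eqref{S3} and \eqref{Fourier} give
\[
E(\Omega\setminus G_r)=E(\Omega)-P(G_r)+2v'(r)-2\sqrt H\int_{G_r}g\,dx+Q(G_r).
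\]
By \eqref{scale}, the left-hand side is at least $E(\Omega)-C_0v$. We also have $Q(G_r)\le Hv$ and $C_0\le H$, and $P(G_r)\ge4y^2$ by the isoperimetric inequality. Since $Hy<1/6$ on $(0,r_1)$ by \eqref{y1}, we obtain, for a.e.\ $r\in(0,r_1)$ with $y(r)>0$,
\begin{equation}\label{ode}
4\le6y'+\frac13+\frac{2\sqrt H}{y^2}\int_{G_r}|g|\,dx .
\end{equation}
We estimate the last term in two ways.

First, by \eqref{small} and the Cauchy--Schwarz inequality, it is at most $2\sqrt{\kappa r/y}$. This is less than $1/3$ wherever $y>r/6$, so there $y'\ge1/2$. If $y(r)>r/6$ at some point, this inequality persists up to $r_1$, contrary to \eqref{y1}. Therefore
\begin{equation}\label{y2}
y(r)\le r/6\qquad\text{for all }0<r\le r_1 .
\end{equation}

Second, $g\in L^4(\R^3)$ by the Mikhlin multiplier theorem \cite[Chapter IV]{Stein}. The last term in \eqref{ode} is thus at most $2\sqrt H\no g_4\,y^{1/4}$, which tends to zero as $r\to0$ for fixed $\eta$. If $z\in Z(\Omega)$, then $y(r)>0$ for all $r>0$. Hence $y'\ge1/2$ and $y(r)\ge r/2$ for small $r$, which contradicts \eqref{y2}.
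\end{proof}

\subsection{Proof of Theorem \ref{thm:struct}(i)}
The heights within distance $1/H$ of $I$ form a set of measure at most $|I|+2J/H\le C\eta^{-1/2}$. At any other height, condition \eqref{small} involves only the restriction of $\mu$ to $\R\setminus I$. By the weak type estimate for the Hardy--Littlewood maximal function of a measure, it fails on a set of measure at most $CH\mu(\R\setminus I)$. Lemma \ref{lem:empty} and Proposition \ref{prop:defect} now yield
\[
\eta\,|Z(\Omega)|\le C\eta^{1/2}+C\mu(\R\setminus I)\to0 .
\]
This completes the proof of Theorem \ref{thm:struct}.

\subsection{Proof of Theorem \ref{thm:split}}
Let $n,h_0,\theta$ be as in Theorem \ref{thm:struct}. We rescale lengths by $(V/n)^{1/3}$, divide $\E^*$ by $\E^*_{33}$ and absorb the resulting positive factors, together with $\gamma$, into $\C$. In this way we may assume \eqref{A1}, with a new value of $R$.

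The inequalities in \eqref{A2} define an open set of elasticity tensors that contains the transversely isotropic tensor of $W_\eta$. The family in \eqref{A2} is arbitrary, so the conclusions of Theorem \ref{thm:struct} hold uniformly over these tensors and their ground states. We can therefore fix $\eta$ so small that $\ell:=h_0/\eta$ satisfies $\ell>3R$, and every such ground state $\Omega$ satisfies (ii) and $|Z(\Omega)|<\ell/3$.

Put $\theta'=\theta/(N+1)$ and choose $a_1$ with $|\Omega\cap\{x_3<a_1\}|=\theta'$. Inductively, for $1\le j\le N-1$, choose $a_{j+1}>a_j+\ell$ with
\[
|\Omega\cap\{a_j+\ell<x_3<a_{j+1}\}|=\theta' .
\]
This is possible for the following reason. By (ii), a volume of at least $(N+1)\theta'$ has heights outside the intervals $[a_i,a_i+\ell]$, $i\le j$, and only $j\theta'$ of it lies below $a_j$.

Since $|Z(\Omega)|<\ell/3$, the middle third of $[a_j,a_j+\ell]$ contains a height $z_j\notin Z(\Omega)$ for each $j\le N-1$. These heights have the asserted properties with $\theta_N=\theta'/n$.

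\end{document}
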